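\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\oR}{{\mathbb R}}
\newcommand{\oC}{{\mathbb C}}
\newcommand{\mW}{{\mathscr W}}
\newcommand{\mM}{{\mathscr M}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Division and rigidity theorems for Moyal algebras]{Division and rigidity theorems for the Moyal algebras of Gelfand-Shilov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53D55, 46F05, 35S05, 32A15, 44A35}
\keywords{deformation quantization, Weyl-Moyal product, multiplier algebras, Gelfand-Shilov spaces, division problem, twisted convolution}

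\begin{abstract}
We solve the division problem for the Weyl-Moyal product in the Gelfand-Shilov spaces $S^\beta_\alpha$ on which the Moyal series converges, i.e., for $\beta<1/2$. A Moyal multiplier $u$ has a Moyal inverse in the dual space if and only if it satisfies a slow decrease condition of Ehrenpreis type, and then every equation $u\star v=h$ is solvable. We also prove that these algebras have no zero divisors, that their invertible multipliers are exponentials of affine functions, and that their automorphisms are affine symplectic substitutions. These three statements hold for the largest covariant algebra on which the series converges, and each of them fails for $\beta\ge1/2$. The proofs rest on an inequality comparing the star products of two entire functions for different values of the deformation parameter.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The spaces $S^\beta_\alpha$ of Gelfand and Shilov~\cite{GS} serve as test function spaces for symbols and fields that are too singular, or grow too fast, to be tempered. For $\beta\le\alpha$ they are algebras under the Weyl-Moyal product
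\begin{equation}\label{1.1}
(f\star g)(x)=(\pi\hbar)^{-2d}\int_{\oR^{4d}}f(x-x')g(x-x'')e^{(2i/\hbar)x'\cdot Jx''}dx'dx'',
\end{equation}
where $x=(q,p)\in\oR^{2d}$, $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$ and $\hbar>0$, see~\cite{S07}. Soloviev~\cite{S11,S20} extended this product by duality to multiplier algebras, and showed in~\cite{S20} that these algebras contain Palamodov spaces of type $\mathscr E$. Such results tell us what can be multiplied. For applications one must also know what can be divided. A propagator in noncommutative field theory is an inverse of a given kinetic operator, and spaces of type $S$ have been used to study such inverses~\cite{FS,Zahn}. In deformation quantization, spectra and dynamics are expressed through star eigenvalue equations, star exponentials and automorphisms~\cite{BFFLS}.

For the pointwise product, division by the Fourier transform of a compactly supported distribution is governed by the slow decrease condition of Ehrenpreis~\cite{E}. For the Moyal product there is an immediate obstruction. The function $q_1+ip_1$ annihilates a Gaussian, so division even by linear functions is impossible whenever Gaussians are admitted as test functions. The algebra $S^\beta_\alpha$ excludes them exactly when $\beta<1/2$. This is also the range in which the expansion of~\eqref{1.1} in powers of $\hbar$ converges~\cite{S07}. In this range $S^\beta_\alpha$ lies in the algebra $\mW$ of entire functions of order at most two and minimal type, which was studied in~\cite{OMMY,S13,W14} and is the basic example in the convergence problem of deformation quantization~\cite{W19}.

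In this paper we show that the Gaussians are the only obstruction caused by noncommutativity. For $\beta<1/2$ and any Moyal multiplier $u$, the equation $u\star v=h$ is solvable for all $h\in(S^\beta_\alpha)'$ if and only if the commutative equation $uv=h$ is, and we give an explicit necessary and sufficient condition on $u$. The same method extends Ehrenpreis' theorem on convolution equations in $C^\infty$ to twisted convolution. It also shows that the convergent algebras are rigid. They have no zero divisors, their only invertible elements are exponentials of affine functions, and all their automorphisms, continuous or not, are affine. Since every covariant space on which the Moyal series converges is contained in $\mW$, this sets a limit to the convergent approach: only affine Hamiltonians have star exponentials there, and only Hamiltonians of degree at most two generate a time evolution.

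All of this is derived from an identity for the Gaussian norm of a star product. For the pointwise product it reduces to an identity going back to Tr\`eves~\cite{T} and Newman and Shapiro~\cite{NS}, which implies Bombieri's inequality~\cite{BBEM}. The new point is that the deformation parameter enters the identity only as a perturbation of a positive matrix. Earlier results on zero divisors known to us rely on restrictions on supports. Garncarek~\cite{Ga} excluded them for compactly supported measures on supersolvable Lie groups, including the Heisenberg group. Twisted group rings are treated in~\cite{EV}, and twisted convolution of distributions supported in a cone in~\cite{Q}. That star exponentials of quadratic forms lead out of $\mW$ is known from the work of Omori, Maeda, Miyazaki and Yoshioka, see~\cite{OMMY,W19}.

The material is arranged in the following way. Section~\ref{S2} fixes the notation and establishes the maximality of $\mW$. In Section~\ref{S3} we prove the norm identity and the two inequalities on which the rest depends. In Section~\ref{S4} we identify the multipliers with entire functions. Section~\ref{S5} deals with zero divisors, invertible elements and automorphisms. Section~\ref{S6} solves the division problem and ends with Theorem~\ref{T6.7}, which shows that the threshold $\beta=1/2$ is sharp. Some open questions are collected in Section~\ref{S7}.

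\section{Preliminaries and notation}\label{S2}

We put $N=2d$, write $z=x+iy\in\oC^N$ and $z\cdot w=\sum z_jw_j$, and let $|\cdot|$ be the Hermitian norm of a vector or tensor. The letters $c,C$ denote positive constants that may change from line to line.

Let $(a_n)$ and $(b_n)$ be nondecreasing logarithmically convex sequences with $a_0=b_0=1$ such that, for some $K,H,L\ge1$,
\begin{equation}\label{2.1}
a_{k+n}\le KH^{k+n}a_ka_n,\qquad b_{k+n}\le KH^{k+n}b_kb_n,\qquad b_n\le KL^na_n .
\end{equation}
Then $b_kb_n\le b_{k+n}$. The function $w_a(r)=\sup_n r^n/a_n$ grows faster than any power and satisfies
\begin{equation}\label{2.2}
w_a\bigl((r+r')/2\bigr)\le w_a(r)w_a(r'),\qquad w_a(r)^2\le Kw_a(Hr),
\end{equation}
and the same holds for $w_b$. We let $E=S^{\{b\}}_{\{a\}}(\oR^N)$ be the space of smooth functions such that
\begin{equation}\label{2.3}
|\partial^\gamma f(x)|\le CB^{|\gamma|}b_{|\gamma|}/w_a(|x|/A)
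\end{equation}
for some $A,B,C$, and we always assume that $E\ne\{0\}$. The space $S^\beta_\alpha$ corresponds to $a_n=n!^\alpha$, $b_n=n!^\beta$ with $0\le\beta\le\alpha$, and its nontriviality implies $\alpha+\beta\ge1$. The Palamodov space $\cE=\cE^{\{b\}}_{(a)}$ consists of the smooth functions $u$ such that for every $A$ there are $B,C$ with
\begin{equation}\label{2.4}
|\partial^\gamma u(x)|\le CB^{|\gamma|}b_{|\gamma|}\,w_a(|x|/A).
\end{equation}

We use the following facts from Sections~2 and~5 of~\cite{S20}. The space $E$ is a (DFS)-space, and a subset is bounded if and only if~\eqref{2.3} holds on it with common constants. Its strong dual $E'$ is a reflexive Fr\'echet space. The Fourier transformation is an isomorphism of $E$ onto $S^{\{a\}}_{\{b\}}$. In particular, with $e_\zeta(x)=e^{i\zeta\cdot x}$, every $f\in E$ has the form
\begin{equation}\label{2.5}
f=\int\varphi(\zeta)e_\zeta\,d\zeta,\qquad \int|\varphi(\zeta)|\,w_b(|\zeta|/B)\,d\zeta<\infty\quad\text{for some }B,
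\end{equation}
and~\eqref{1.1} is obtained by integrating the rule $e_\zeta\star e_\eta=e^{-i\hbar\zeta\cdot J\eta/2}e_{\zeta+\eta}$. The space $E$ is a topological algebra under~\eqref{1.1}, and the product extends to $u\in E'$ by
\[
\langle u\star f,g\rangle=\langle u,f\star g\rangle,\qquad \langle f\star u,g\rangle=\langle u,g\star f\rangle .
\]
The left multipliers, i.e., the $u\in E'$ with $u\star E\subset E$, form an algebra $\mM_L$. By~\cite[Theorem~5.2]{S20}, the map $u\mapsto u\star(\cdot)$ identifies it with the algebra of continuous linear operators $V$ on $E$ such that $V(f\star g)=V(f)\star g$. The algebra $\mM_R$ is defined symmetrically, and $\mM=\mM_L\cap\mM_R$. For $u\in\mM$ and $v\in E'$ we set $\langle u\star v,g\rangle=\langle v,g\star u\rangle$ and $\langle v\star u,g\rangle=\langle v,u\star g\rangle$.

For an entire function $f$, let $D^nf$ be the tensor of its $n$th derivatives and put
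\begin{equation}\label{2.6}
\|f\|_{z,t}^2=\sum_{n}\frac{t^n}{n!}|D^nf(z)|^2=\sum_\gamma\frac{t^{|\gamma|}}{\gamma!}|\partial^\gamma f(z)|^2=\frac1{(\pi t)^N}\int_{\oC^N}|f(z+w)|^2e^{-|w|^2/t}dw .
\end{equation}
We write $\|f\|_t=\|f\|_{0,t}$. Note that $|f(z)|\le\|f\|_{z,t}$. Let $\mW$ be the Fr\'echet space of entire functions with $\|f\|_t<\infty$ for all $t>0$. Equivalently, $|f(z)|\le C_\eps e^{\eps|z|^2}$ for all $\eps>0$. Finite sums of exponentials $e^{\xi\cdot z}$ are dense in $\mW$. For any complex $N\times N$ matrix $\Lambda$, the series
\begin{equation}\label{2.7}
f\star_\Lambda g=\sum_{n=0}^\infty\frac1{n!}\,D^nf\cdot\Lambda^{\otimes n}D^ng
\end{equation}
defines a continuous associative product on $\mW$, see~\cite{OMMY,S13,W14}. It commutes with translations, and
\begin{equation}\label{2.8}
|(f\star_\Lambda g)(z)|\le\|f\|_{z,\kappa}\|g\|_{z,\kappa}\quad\text{if }\kappa\ge\|\Lambda\|,\qquad
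f\star_\Lambda e^{\xi\cdot z}=e^{\xi\cdot z}f(z+\Lambda\xi).
\end{equation}
Also $g\star_\Lambda f=f\star_{\Lambda^T}g$. The value $\Lambda=0$ gives the pointwise product. The value $\Lambda=i\hbar J/2$ gives the Moyal series, for which we omit the subscript.

The following proposition explains why statements about $\mW$ apply to every covariant convergent Moyal algebra.

\begin{proposition}\label{P2.1}
Let $X\subset C^\infty(\oR^{N})$ be stable under complex conjugation and real affine symplectic substitutions. If the Moyal series of $f$ and $g$ converges at the origin for all $f,g\in X$ and one value $\hbar>0$, then $X\subset\mW$.
\end{proposition}

\begin{proof}
For $g(x)=\overline{f(Jx)}$, the $n$th term of the series at the origin is $(i\hbar/2)^n|D^nf(0)|^2/n!$. These terms are bounded. Applying this to $f(x^0+Sx)$ with symplectic $S$, we obtain
\[
|(v\cdot\partial)^nf(x^0)|\le C_{S,x^0}\,(2/\hbar)^{n/2}|S^{-1}v|^n\sqrt{n!},\qquad v\in\oR^N .
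\]
The symplectic group is transitive on nonzero vectors. Hence, given $\eps>0$, finitely many of the open sets $\{v:|S^{-1}v|<\eps\}$ cover the unit sphere. By polarization, $|\partial^\gamma f(x^0)|\le C_{\eps,x^0}\,\eps^{|\gamma|}\sqrt{|\gamma|!}$ for every $\eps>0$. Thus the Taylor series of $f$ at each point defines an element of $\mW$. By the Pringsheim-Boas theorem~\cite{B}, a smooth function on $\oR$ is analytic if the radii of convergence of its Taylor series are bounded away from zero. Applying it on each line through the origin, we see that $f$ is the sum of its Taylor series at $0$.
\end{proof}

\section{Comparison of star products in Gaussian norms}\label{S3}

For an entire function $F$ on $\oC^{2N}$ and a positive Hermitian matrix $G$ of order $2N$, put
\[
\|F\|_G^2=\sum_n\frac1{n!}\,D^nF(0)\cdot G^{\otimes n}\overline{D^nF(0)} .
\]
This norm increases with $G$. For $G=rI$ it is the norm $\|F\|_r$ of~\eqref{2.6} in $2N$ variables. Given $f,g\in\mW$ and $t>0$, we write $g^*(w)=\overline{g(\bar w)}$ and define
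\begin{equation}\label{3.1}
F(w,w')=\sum_\gamma\frac{t^{|\gamma|}}{\gamma!}\,\partial^\gamma f(w)\,\partial^\gamma g^*(w').
\end{equation}
It is essential that $F$ does not depend on $\Lambda$.

\begin{lemma}\label{L3.1}
For every $r>0$ we have $\|F\|_r\le\|f\|_{r+t}\|g\|_{r+t}$. If $t>\|\Lambda\|$, then
\begin{equation}\label{3.2}
\|f\star_\Lambda g\|_t=\|F\|_G,\qquad G=\begin{pmatrix}tI&\Lambda\\ \Lambda^*&tI\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
By the binomial theorem, $\sum_\gamma t^{|\gamma|}\|\partial^\gamma f\|_r^2/\gamma!=\|f\|_{r+t}^2$. Since
\[
\|F\|_r\le\sum_\gamma \frac{t^{|\gamma|}}{\gamma!}\|\partial^\gamma f\|_r\|\partial^\gamma g\|_r,
\]
the first assertion follows from the Cauchy-Schwarz inequality.

Consequently both sides of~\eqref{3.2} are continuous on $\mW\times\mW$, and we may assume that $f=\sum f_je^{\xi_j\cdot z}$ and $g=\sum g_ke^{\eta_k\cdot z}$ are finite sums. The scalar product of $e^{\xi\cdot z}$ and $e^{\xi'\cdot z}$ associated with $\|\cdot\|_t$ is $e^{t\xi\cdot\bar\xi'}$. Therefore
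\begin{equation}\label{3.3}
\|f\star_\Lambda g\|_t^2=\sum_{j,k,l,m}f_jg_k\bar f_l\bar g_m
\exp\bigl\{\xi_j\cdot\Lambda\eta_k+\bar\xi_l\cdot\bar\Lambda\bar\eta_m+t(\xi_j+\eta_k)\cdot(\bar\xi_l+\bar\eta_m)\bigr\}.
\end{equation}
On the other hand, $F=\sum_{j,m}c_{jm}e^{P_{jm}\cdot(w,w')}$, where $c_{jm}=f_j\bar g_me^{t\xi_j\cdot\bar\eta_m}$ and $P_{jm}=(\xi_j,\bar\eta_m)$. Hence $\|F\|_G^2=\sum c_{jm}\bar c_{lk}\exp(P_{jm}\cdot G\bar P_{lk})$. Since
\[
P_{jm}\cdot G\bar P_{lk}=t\,\xi_j\cdot\bar\xi_l+\xi_j\cdot\Lambda\eta_k+\bar\xi_l\cdot\bar\Lambda\bar\eta_m+t\,\eta_k\cdot\bar\eta_m ,
\]
this sum coincides with~\eqref{3.3} term by term.
\end{proof}

\begin{theorem}\label{T3.2}
Let $f,g\in\mW$ and $z\in\oC^N$, and let $\kappa>0$ satisfy $\|\Lambda\|,\|\Lambda'\|\le\kappa$. If $0<\delta<1$ and $t=4\kappa/\delta$, then
\begin{equation}\label{3.4}
\|f\star_{\Lambda'}g\|_{z,t}\le\|f\star_\Lambda g\|_{z,t}^{1-\delta}\,\bigl(\|f\|_{z,3t}\|g\|_{z,3t}\bigr)^{\delta}.
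\end{equation}
If $t=2\kappa$ and $f\star_\Lambda g\ne0$, then
\begin{equation}\label{3.5}
\sum_{j=1}^N\|(\partial_jf)\star_\Lambda g\|_{z,t}^2\le\frac2\kappa\,\|f\star_\Lambda g\|_{z,t}^2\,
\log_2\frac{\|f\|_{z,4t}\|g\|_{z,4t}}{\|f\star_\Lambda g\|_{z,t}} .
\end{equation}
\end{theorem}

\begin{proof}
By translation invariance we may take $z=0$. The matrices $G$ corresponding to $\Lambda$ and $\Lambda'$ lie between $(t-\kappa)I$ and $(t+\kappa)I$.

Let $t=4\kappa/\delta$. Then $t+\kappa\le(t-\kappa)^{1-\delta}(2t)^\delta$, because
\[
\log(1+\delta/4)-\log(1-\delta/4)\le\delta/4+\delta/3<\delta\log2 .
\]
H\"older's inequality for the series defining $\|F\|_r^2$ gives
\[
\|f\star_{\Lambda'}g\|_t\le\|F\|_{t+\kappa}\le\|F\|_{t-\kappa}^{1-\delta}\|F\|_{2t}^\delta .
\]
By Lemma~\ref{L3.1}, $\|F\|_{t-\kappa}\le\|f\star_\Lambda g\|_t$ and $\|F\|_{2t}\le\|f\|_{3t}\|g\|_{3t}$. This proves~\eqref{3.4}.

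Now let $t=2\kappa$. Let $q_n$ be the $n$th term of the series defining $Q=\|F\|_G^2=\|f\star_\Lambda g\|_t^2$. Replacing $f$ by $\partial_jf$ replaces $F$ by $\partial F/\partial w_j$. If $P$ is the projection of $\oC^{2N}$ onto the first $N$ coordinates, then $P\le G/\kappa$. Hence the left-hand side of~\eqref{3.5} equals
\[
\sum_{n\ge1}\frac1{(n-1)!}\,D^nF(0)\cdot\bigl(P\otimes G^{\otimes(n-1)}\bigr)\overline{D^nF(0)}\le\frac1\kappa\sum_n nq_n .
\]
By Jensen's inequality, $\sum nq_n\le Q\log_2\bigl(\sum2^nq_n/Q\bigr)$. Finally, $\sum2^nq_n=\|F\|_{2G}^2\le\|F\|_{3t}^2\le\|f\|_{4t}^2\|g\|_{4t}^2$.
\end{proof}

Inequality~\eqref{3.4} says that a product which is small for one value of the deformation parameter is small for all of its values. Inequality~\eqref{3.5} plays the role of the lemma on the logarithmic derivative in Nevanlinna theory.

\section{The multiplier algebras in the range of convergence}\label{S4}

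This section is auxiliary. We assume in it that
\begin{equation}\label{4.1}
\lim_{n\to\infty}b_n^{1/n}/\sqrt n=0,
\end{equation}
which for $S^\beta_\alpha$ means that $\beta<1/2$. Put $\omega=\log w_a$ and $\Omega(r)=\log\sup_n r^nb_n/n!$. Since $b_n^2\le b_{2n}$, and since $b_n\le C_\eps\eps^n\sqrt{n!}$ for every $\eps>0$, we have
\begin{equation}\label{4.2}
2\Omega(r)\le\Omega(2r),\qquad \Omega(r)=o(r^2),\qquad r^{-2}\log w_b(r)\to\infty\quad(r\to\infty).
\end{equation}
By Taylor's formula, functions satisfying~\eqref{2.3} or~\eqref{2.4} are entire and obey, respectively,
\begin{equation}\label{4.3}
|f(z)|\le Ce^{-\omega(|x|/A)+\Omega(2NB|y|)},\qquad |u(z)|\le Ce^{\omega(|x|/A)+\Omega(2NB|y|)} .
\end{equation}

\begin{lemma}\label{L4.1}
We have $\omega(r)\le\Omega(Cr)+C$. In particular, $\omega(r)=o(r^2)$ and $E\subset\cE\subset\mW$.
\end{lemma}

\begin{proof}
Take $f\in E$ with $f(0)\ne0$ and restrict it to the first complex coordinate axis. Apply the two-constants theorem in the disk of radius $3r$ slit along $[r,2r]$. The harmonic measure $c$ of the slit at $0$ does not depend on $r$, so~\eqref{4.3} gives $\log|f(0)|\le-c\,\omega(r/A)+\Omega(6NBr)+C$. It remains to use~\eqref{4.2}.
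\end{proof}

\begin{proposition}\label{P4.2}
Under condition~\eqref{4.1}, $\mM_L=\mM_R=\cE$, and the product of any two elements of this algebra is given by the Moyal series.
\end{proposition}

\begin{proof}
We have $\|e_\zeta\|_t=e^{t|\zeta|^2/2}$. By~\eqref{4.2}, the integral~\eqref{2.5} therefore converges in $\mW$, and so the series agrees with~\eqref{1.1} on $E$.

If $u$ satisfies~\eqref{2.4}, then~\eqref{2.1} and~\eqref{4.1} imply
\[
\|\partial^\gamma u\|_{x,\hbar/2}\le C(HB)^{|\gamma|}b_{|\gamma|}w_a(|x|/A),
\]
and there is a similar estimate for elements of $E$. By~\eqref{2.8}, the Leibniz rule and~\eqref{2.2}, the series product makes $\cE$ an algebra and $E$ a two-sided ideal in it. Let $\chi\in E$, $\chi(0)=1$, and $u_k=u\chi(\cdot/k)\in E$. These functions satisfy~\eqref{2.4} uniformly in $k$ and converge to $u$ pointwise with all derivatives. For $f,g\in E$, dominated convergence allows us to pass to the limit in $\int(u_k\star f)g=\int u_k(f\star g)$. Thus the series $u\star f$ coincides with the product defined by duality, and the same holds for $f\star u$. Hence $\cE$ is a subalgebra of $\mM$.

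Conversely, let $u\in\mM_L$. Write $g_x=g(\cdot-x)$ and fix a nonzero $g\in E$. The function $\phi=g\star g$ is nonzero by~\eqref{3.4} with $\Lambda'=0$, and we normalize it by $\int|\phi|^2=1$. Put $x'=x-\hbar J\zeta/2$. By~\eqref{2.8}, $e_\zeta\phi_x=\phi_{x'}\star e_\zeta=g_{x'}\star(e_\zeta g_x)$, whence
\[
\langle u,e_\zeta\phi_x\rangle=\int(u\star g_{x'})\,g_x\,e_\zeta .
\]
Fix $A$. By~\eqref{2.2}, the functions $g_{x'}/w_a(|x'|/A)$ form a bounded set in $E$. So do the functions $(u\star g_{x'})g_x/w_a(|x'|/A)$, where $x$ and $x'$ are arbitrary. Estimating their Fourier transforms, we find $B$ and $C$ such that
\[
|\langle u,e_\zeta\phi_x\rangle|\le C\frac{w_a(|x'|/A)}{w_b(|\zeta|/B)}
\le C\frac{w_a(2|x|/A)\,w_a(\hbar|\zeta|/A)}{w_b(|\zeta|/B)}\le C'\frac{w_a(2|x|/A)}{w_b(|\zeta|/HB)} .
\]
The last step uses~\eqref{2.2}, \eqref{4.2} and Lemma~\ref{L4.1}.

For $f$ as in~\eqref{2.5}, the integrals $f\phi_x=\int\varphi(\zeta)e_\zeta\phi_x\,d\zeta$ and $f=\int|\phi_x|^2f\,dx$ converge in $E$, by the Leibniz rule and~\eqref{2.2}. The first of them shows that $\phi_xu$ is a smooth function $v_x$ with $\sup|\partial^\gamma v_x|\le CB_1^{|\gamma|}b_{|\gamma|}w_a(2|x|/A)$. The second shows that $u=\int\bar\phi_xv_x\,dx$. If $\phi$ satisfies~\eqref{2.3} with $A=A_0$, we obtain
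\[
|\partial^\gamma u(x^0)|\le CB_2^{|\gamma|}b_{|\gamma|}\,w_a(4|x^0|/A)\int\frac{w_a(4|x|/A)}{w_a(|x|/A_0)}\,dx .
\]
The integral is finite for $A\ge4HA_0$, so $u\in\cE$. Complex conjugation gives the result for $\mM_R$.
\end{proof}

This does not conflict with the example $e^{2ip\cdot q/\hbar}$ in~\cite[Remark~6.3]{S20}, since under~\eqref{4.1} that function does not belong to $\cE$.

\section{Zero divisors, invertible elements and automorphisms}\label{S5}

\begin{theorem}\label{T5.1}
For every $\Lambda$, the algebra $(\mW,\star_\Lambda)$ has no zero divisors. If $f\star_\Lambda g=1$ in $\mW$, then $f(z)=c_0e^{\xi\cdot z}$ with $c_0\ne0$ and $\xi\in\oC^N$. Conversely, all such functions are invertible.
\end{theorem}

\begin{proof}
If $f\star_\Lambda g=0$, then $fg=0$ by~\eqref{3.4} with $\Lambda'=0$, so one of the factors vanishes.

Let $f\star_\Lambda g=1$. Then $\|f\star_\Lambda g\|_{z,t}=1$ for all $z$, and~\eqref{3.5} gives
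\[
|((\partial_jf)\star_\Lambda g)(z)|^2\le C\log\bigl(\|f\|_{z,4t}\|g\|_{z,4t}\bigr)=o(|z|^2).
\]
By Liouville's theorem, $(\partial_jf)\star_\Lambda g$ is a constant $\xi_j$. Thus $(\partial_jf-\xi_jf)\star_\Lambda g=0$, and the first assertion yields $\partial_jf=\xi_jf$ for all $j$. The converse is clear from~\eqref{2.8}.
\end{proof}

For zero divisors in the spaces of type $S$ there is an exact criterion, which does not require the test functions to be analytic.

\begin{theorem}\label{T5.2}
The algebra $(E,\star)$ has no zero divisors if and only if
\begin{equation}\label{5.1}
\liminf_{n\to\infty}b_n^{1/n}/\sqrt n=0 .
\end{equation}
The same is true of $\mM$.
\end{theorem}

\begin{proof}
If~\eqref{5.1} fails, then $S^{1/2}_{1/2}\subset E$ by~\eqref{2.1}. Put $\Pi=2^de^{-|x|^2/\hbar}$ and $\ell=q_1+ip_1$. Then
\begin{equation}\label{5.2}
\Pi\star\Pi=\Pi,\qquad \ell\star\Pi=0,\qquad \Pi\star\bar\ell=0,\qquad\Pi\star\ell=2\ell\Pi .
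\end{equation}
Hence $(\ell\Pi)\star\Pi=0$, and both factors belong to $E$.

Assume~\eqref{5.1}. Then $\limsup r^{-2}\log w_b(r)=\infty$, since otherwise $b_n\ge n^{n/2}/w_b(\sqrt n)\ge c^nn^{n/2}$. Let $f,g\in E$ and $f\star g=0$. Define $f_R,g_R\in\mW$ by restricting the integrals~\eqref{2.5} to $|\zeta|\le R$. The discarded parts of the densities have $L^1$-norm at most $C/w_b(R/B)$. The density of $f\star g$ is zero. Therefore the density of $f_R\star g_R$ has $L^1$-norm at most $C/w_b(R/B)$, and it is supported in $|\zeta|\le2R$. For real $x$ we get
\[
\|f_R\star g_R\|_{x,t}\le Ce^{2tR^2}/w_b(R/B),\qquad \|f_R\|_{x,3t}\|g_R\|_{x,3t}\le Ce^{3tR^2}.
\]
Now~\eqref{3.4} with $\Lambda'=0$, $\delta=1/2$ and $t=4\hbar$ gives
\begin{equation}\label{5.3}
|f_R(x)g_R(x)|^2\le Ce^{20\hbar R^2}/w_b(R/B).
\end{equation}
Letting $R\to\infty$ along a suitable sequence, we obtain $fg=0$. The sequence $b_n^{1/n}$ is nondecreasing, so~\eqref{5.1} implies $\sum b_n^{-1/n}=\infty$. By the Denjoy-Carleman theorem~\cite[Theorem~1.3.8]{H}, a nonzero element of $E$ cannot vanish on an open set. Hence $f=0$ or $g=0$.

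Finally, let $u,v\in\mM$ be nonzero. Choose $f,g\in E$ with $f\star u\ne0$ and $v\star g\ne0$. Then $f\star((u\star v)\star g)=(f\star u)\star(v\star g)\ne0$, so $u\star v\ne0$.
\end{proof}

An affine map $\lambda(z)=Sz+z^0$ of $\oC^N$ is called symplectic if $SJS^T=J$. By~\eqref{2.7}, the substitution $f\mapsto f\circ\lambda$ is then an automorphism of $(\mW,\star)$. Homomorphisms are understood to be complex linear, but no continuity is assumed.

\begin{theorem}\label{T5.3}
Every unital endomorphism of $(\mW,\star)$ has the form $f\mapsto f\circ\lambda$ with an affine symplectic map $\lambda$, and is therefore an automorphism. Under condition~\eqref{4.1}, every automorphism of $(E,\star)$ has the same form, and $\lambda$ is real if the automorphism commutes with complex conjugation.
\end{theorem}

\begin{proof}
Let $\mathcal A$ be $\mW$ or $\cE$, and let $\Phi\colon\mathcal A\to\mW$ be a unital homomorphism. For real $\zeta$, the function $e_\zeta$ is invertible in $\mathcal A$. By Theorem~\ref{T5.1}, $\Phi(e_\zeta)$ is a multiple of $e^{\xi(\zeta)\cdot z}$. The map $\zeta\mapsto\xi(\zeta)$ is additive, and hence linear over $\mathbb Q$. It follows from~\eqref{2.8} that
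\[
e^{-\xi\cdot z}\star f\star e^{\xi\cdot z}=f(z+i\hbar J\xi).
\]
In particular, $e_{-\zeta}\star x_j\star e_\zeta=x_j-\hbar(J\zeta)_j$. Applying $\Phi$ and setting $\lambda=(\Phi(x_1),\dots,\Phi(x_N))$, we obtain
\[
\lambda\bigl(z+ri\hbar J\xi(\zeta)\bigr)=\lambda(z)-r\hbar J\zeta,\qquad r\in\mathbb Q .
\]
Thus the Jacobian matrix of $\lambda$ at any point maps $iJ\xi(\zeta)$ to $-J\zeta$. When $\zeta$ runs through a basis of $\oR^N$, the vectors $iJ\xi(\zeta)$ must form a basis of $\oC^N$, and so the Jacobian matrix is constant. Hence $\lambda$ is affine. It is symplectic because $\Phi$ preserves the commutators of the coordinates.

The homomorphism $\Psi(f)=\Phi(f)\circ\lambda^{-1}$ fixes each $x_j$. Since $2x_jf=x_j\star f+f\star x_j$, it commutes with pointwise multiplication by $x_j$. For $x^0\in\oR^N$ we have
\[
f=f(x^0)+\sum_j(x_j-x_j^0)f_j,\qquad f_j(x)=\int_0^1(\partial_jf)\bigl(x^0+r(x-x^0)\bigr)dr ,
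\]
and $f_j\in\mathcal A$ by the estimates defining $\mathcal A$. Therefore $\Psi(f)(x^0)=f(x^0)$, that is, $\Phi(f)=f\circ\lambda$.

It remains to extend an automorphism $\Phi$ of $E$ to $\cE$. For $u\in\cE$, put $V(g)=\Phi(u\star\Phi^{-1}g)$ and $W(f)=\Phi(\Phi^{-1}(f)\star u)$. Then $V(f\star g)=V(f)\star g$ and $f\star V(g)=W(f)\star g$. The second relation and the absence of zero divisors show that $V$ has a closed graph, so it is continuous. By~\cite[Theorem~5.2]{S20} and Proposition~\ref{P4.2}, $V$ is left multiplication by a unique element $\tilde\Phi(u)\in\cE$. The map $\tilde\Phi$ is a unital endomorphism of $\cE$ extending $\Phi$. If $\Phi$ commutes with conjugation, then so does $\tilde\Phi$, and the functions $\tilde\Phi(x_j)$ are real.
\end{proof}

\begin{corollary}\label{C5.4}
Let $h\in\mW$ be nonconstant.
\begin{enumerate}
\item[(i)] The equation $h\star f=\mu f$, $\mu\in\oC$, has no nonzero solution in $\mW$. The spectrum of $h$ in $(\mW,\star)$ is the set $h(\oC^N)$ of its values.
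\item[(ii)] If $U_\tau\in\mW$ are invertible, $U_0=1$, and $\partial_\tau U_\tau|_{\tau=0}=ih$ pointwise, then $h$ is affine.
\item[(iii)] If $\Phi_\tau$ are automorphisms of $\mW$ and $\partial_\tau\Phi_\tau(x_j)|_{\tau=0}=(i/\hbar)(h\star x_j-x_j\star h)$ pointwise for all $j$, then $h$ is a polynomial of degree at most two.
\end{enumerate}
\end{corollary}

\begin{proof}
By the Borel-Carath\'eodory inequality, the zero-free elements of $\mW$ are the exponentials of affine functions. So (i) follows from Theorem~\ref{T5.1}. For (ii), differentiate the identity $U_\tau(z)U_\tau(w)=U_\tau(z+w)U_\tau(0)$ at $\tau=0$. In (iii), the functions $\Phi_\tau(x_j)$ are affine by Theorem~\ref{T5.3}. Hence so are the commutators of $h$ with the coordinates, which are nonzero multiples of the first derivatives of $h$.
\end{proof}

\section{The division problem for the Moyal product}\label{S6}

We first prove a general transfer theorem. A sequence $\psi_1\le\psi_2\le\cdots$ of real functions on $\oC^N$ will be called a \emph{scale} if for every $j$ there is $j'\ge j$ with the following two properties:
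\begin{gather}
\psi_j(z+w)\le\psi_{j'}(z)+\eps|w|^2+C_\eps\quad\text{for every }\eps>0;\label{6.1}\\
\text{for every }m\ge j\text{ there is }\delta\in(0,1)\text{ such that }(1-\delta)\psi_j+\delta\psi_m\le\psi_{j'}+C.\label{6.2}
\end{gather}
Let $|g|_j=\sup|g|e^{-\psi_j}$, and let $\cH$ be the space of entire functions with $|g|_j<\infty$ for some $j$. An entire function $u$ is a \emph{multiplier of the scale} if for every $n$ there is $k$ with $|u|e^{\psi_n}\le Ce^{\psi_k}$. By~\eqref{6.1}, such functions and the elements of $\cH$ belong to $\mW$. We consider the following property of a linear operator $T$ on $\cH$:
\begin{equation}\label{6.3}
\text{for every $j$ there are $l$ and $C$ such that }|g|_l\le C|Tg|_j\text{ for all }g\in\cH .
\end{equation}

\begin{theorem}\label{T6.1}
Let $u$ be a multiplier of a scale. Then $T_\Lambda g=u\star_\Lambda g$ maps $\cH$ into itself for every $\Lambda$. If~\eqref{6.3} holds for one of the operators $T_\Lambda$, then it holds for all of them.
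\end{theorem}

\begin{proof}
By~\eqref{2.6} and~\eqref{6.1}, for every $t>0$,
\begin{equation}\label{6.4}
\|g\|_{z,t}\le C_t|g|_n\,e^{\psi_{n'}(z)} .
\end{equation}
Choose $k$ with $|u|e^{\psi_{n''}}\le Ce^{\psi_k}$, where $n''=(n')'$. Using~\eqref{6.1} twice, we get
\[
|u(z+w)|e^{\psi_{n'}(z)}\le C_\eps e^{\psi_k(z+w)+\eps|w|^2}\le C'_\eps e^{\psi_{k'}(z)+2\eps|w|^2}.
\]
Hence for every $n$ there is $m$, independent of $t$, such that
\begin{equation}\label{6.5}
\|u\|_{z,t}\|g\|_{z,t}\le C_t|g|_n\,e^{\psi_m(z)} .
\end{equation}
Together with~\eqref{2.8}, this proves the first assertion.

Suppose that $T_{\Lambda'}$ satisfies~\eqref{6.3}. Fix $j$, and let $l$ be such that $|g|_l\le C|T_{\Lambda'}g|_{j''}$. Let $|T_\Lambda g|_j\le1$ and $|g|_n<\infty$. Take $m\ge j'$ as in~\eqref{6.5}, and then $\delta$ such that $(1-\delta)\psi_{j'}+\delta\psi_m\le\psi_{j''}+C$. Apply~\eqref{3.4} with this $\delta$, and estimate its right-hand side by~\eqref{6.4} and~\eqref{6.5}. This gives $|T_{\Lambda'}g|_{j''}\le C_n|g|_n^{\delta}$, and consequently
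\[
|g|_l\le C'_n|g|_n^{\delta},
\]
where $C_n'$ and $\delta=\delta_n<1$ do not depend on $g$. In particular, $|g|_l<\infty$. We may therefore take $n=l$, and we conclude that $|g|_l$ is bounded by a constant independent of $g$. By homogeneity, $T_\Lambda$ satisfies~\eqref{6.3}.
\end{proof}

We combine this with the surjectivity criterion~\cite[26.1]{MV}: a continuous linear map between Fr\'echet spaces is surjective if and only if the preimage of every bounded set under its transpose is bounded.

\begin{theorem}\label{T6.2}
Assume~\eqref{4.1}, and let $b_n/\sqrt{n!}$ be logarithmically concave. For $u\in\mM$, the three operators $v\mapsto u\star v$, $v\mapsto v\star u$ and $v\mapsto uv$ on $E'$ are either all surjective or all nonsurjective.
\end{theorem}

\begin{proof}
We show that $\psi_j(z)=-\omega(|x|/j)+\Omega(j|y|)$ is a scale. Property~\eqref{6.1} holds for $j'\ge2j$ by~\eqref{2.2}, because $\omega$ and $\Omega$ are nonnegative, increasing and $o(r^2)$. Put $\nu_n=nb_{n-1}/b_n$. By assumption, $\nu_n/\sqrt n$ is nondecreasing. Hence $\Omega(r)=\sum_{n\ge1}\log^+(r/\nu_n)$ and $\nu_{4n}\ge2\nu_n$. Grouping the terms in fours, we obtain
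\[
\Omega(2r)\le3\log^+(2r/\nu_1)+4\Omega(r)\le7\Omega(r)+C .
\]
Therefore, for small $\delta$,
\[
(1-\delta)\psi_j+\delta\psi_m\le-\tfrac12\omega(|x|/j)+2\Omega(j|y|)+C .
\]
By~\eqref{2.2} and~\eqref{4.2}, this gives~\eqref{6.2} for $j'\ge\max(H,2)j$.

By~\eqref{4.3}, each bounded subset of $E$ is bounded in one of the norms $|\cdot|_j$, and each $u\in\mM=\cE$ is a multiplier of the scale. Conversely, let $|f|_j\le1$. By~\eqref{2.2}, \eqref{4.2} and Lemma~\ref{L4.1}, on the polydisk of radius $r$ centered at a real point $x$ we have
\[
|f|\le C\exp\bigl(-\omega(|x|/2j)+\Omega(C_jr)\bigr).
\]
Since $n!/b_n$ is logarithmically convex, $\inf_r r^{-n}e^{\Omega(r)}=b_n/n!$. Cauchy's inequalities now yield~\eqref{2.3} with constants depending only on $j$.

Thus $\cH=E$, and~\eqref{6.3} means that preimages of bounded sets are bounded. The three operators are the transposes of $T_\Lambda$ with $\Lambda=-i\hbar J/2$, $i\hbar J/2$ and $0$. They are continuous by~\eqref{6.5}. The assertion follows from Theorem~\ref{T6.1} and the surjectivity criterion.
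\end{proof}

For the spaces $S^\beta_\alpha$ the answer can be made explicit.

\begin{theorem}\label{T6.3}
Let $E=S^\beta_\alpha$ with $\beta<1/2$, and let $u\in\mM$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] for every $h\in E'$ there is $v\in E'$ with $u\star v=h$;
\item[(ii)] there is $v\in E'$ with $u\star v=1$;
\item[(iii)] for every $\eps>0$ and all sufficiently large $x\in\oR^N$,
\begin{equation}\label{6.6}
\sup\bigl\{|u(z)|:z\in\oC^N,\ |z-x|\le\eps|x|^{(1-\beta)/\alpha}\bigr\}\ge\exp\bigl(-\eps|x|^{1/\alpha}\bigr).
\end{equation}
\end{enumerate}
The same holds with $v\star u$ in place of $u\star v$.
\end{theorem}

\begin{proof}
Put $s=1/\alpha$ and $\rho=1/(1-\beta)$, so that $s\le\rho<2$. At infinity, $\omega(r)\asymp r^s$ and $\Omega(r)\asymp r^\rho$. Hence we may use the equivalent scale $\psi_j=-|x|^s/j+j|y|^\rho$, and for every $\theta>0$,
\begin{equation}\label{6.7}
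\log|u(z)|\le\theta|x|^s+C_\theta(|y|^\rho+1).
\end{equation}
We repeatedly use $|x+x'|^s\le2|x|^s+2|x'|^s$ and the same inequality with $\rho$. Obviously (i) implies (ii).

(iii)$\Rightarrow$(i). By Theorem~\ref{T6.2}, it suffices to verify~\eqref{6.3} for pointwise multiplication by $u$. Let $|ug|_j\le1$, $z=x+iy$, $0<\eps<1$, and $R=|y|+\eps|x|^{s/\rho}+1$. Then
\[
R^s\le R^\rho\le3(|y|^\rho+\eps|x|^s+1).
\]
The ball $B(z,R)$ contains a point $z_1$ with $\log|u(z_1)|\ge-\eps|x|^s-C_\eps$. For large $x$ this is~\eqref{6.6}, and for bounded $x$ it holds because $u\not\equiv0$. By~\eqref{6.7},
\[
\log|u|\le M:=2\theta|x|^s+C'_\theta R^\rho\quad\text{on }B(z,3R).
\]
The function $\log|u|-M$ is subharmonic and nonpositive on $B(z,3R)\supset B(z_1,2R)\supset B(z,R)$. Its mean over $B(z,R)$ is therefore at least $4^N(\log|u(z_1)|-M)$. On $B(z,R)$ we also have $\log|ug|\le-|x|^s/2j+C_jR^\rho$. The mean value inequality for $\log|g|$ now gives
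\[
\log|g(z)|\le\Bigl(-\frac1{2j}+4^N(2\theta+\eps)\Bigr)|x|^s+C_{j,\theta}R^\rho+C'_\eps .
\]
Choosing first $\theta$ and then $\eps$ small, we obtain $\log|g(z)|\le-|x|^s/4j+C|y|^\rho+C$ with $C$ independent of $g$. This is~\eqref{6.3}.

(ii)$\Rightarrow$(iii). Suppose that~\eqref{6.6} fails for some $\eps\le1/2$ at points $x^k\to\infty$. Put $r_k=|x^k|^s$ and $R_k=r_k^{1/\rho}$, so that $|u|\le e^{-\eps r_k}$ on $B_k=B(x^k,\eps R_k)$. Take a function in $E$ that is nonnegative on $\oR^N$ and equals $2$ at the origin. Multiplying its argument by a large number, we obtain $\phi\in E$ with the same properties and with
\[
\log|\phi(z)|\le-1-c|x|^s+C|y|^\rho\quad\text{for }|z|\ge\eps .
\]
Let $M$ be the maximum of $\log|\phi|$ on $|z|\le\eps$, let $\eta=\eps/4M$, and set
\[
g_k(z)=\phi\bigl((z-x^k)/R_k\bigr)^{n_k},\qquad n_k=\lceil\eta r_k\rceil .
\]
Then $g_k\in E$ and $\int g_k\,dx\to\infty$. For large $k$ we have $n_k\le2\eta r_k$ and $1\le R_k\le|x^k|$. On $B_k$ it follows that
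\[
r_k/4\le|x|^s\le4r_k,\qquad |g_k|\le e^{\eps r_k/2},\qquad |ug_k|\le e^{-\eps r_k/2}.
\]
Outside $B_k$, using $n_k/R_k^s\ge\eta$ and $n_k/R_k^\rho\le2\eta$, we have
\[
\log|g_k(z)|\le-\eta r_k-c\eta|x-x^k|^s+2C\eta|y|^\rho\le-c'|x|^s+C'|y|^\rho .
\]
Combining these estimates with~\eqref{6.7}, we find constants $c_1,C_1$ independent of $k$ such that, on all of $\oC^N$,
\[
|ug_k|\le C_1e^{-c_1|x|^s+C_1|y|^\rho},\qquad |u|+|g_k|\le C_1e^{|x|^s+C_1|y|^\rho}.
\]
Since $s,\rho<2$, formula~\eqref{2.6} gives, for each $t$,
\[
\|ug_k\|_{z,t}\le C_te^{-c_1|x|^s/2+2C_1|y|^\rho},\qquad \|u\|_{z,3t}\|g_k\|_{z,3t}\le C_te^{4|x|^s+4C_1|y|^\rho}.
\]
By~\eqref{3.4} with $\Lambda=0$ and small $\delta$, the sequence $g_k\star u$ is bounded in $E$. If $u\star v=1$, then $\int g_k\,dx=\langle v,g_k\star u\rangle$ is bounded, a contradiction.

The proof for $v\star u$ is the same.
\end{proof}

\begin{corollary}\label{C6.4}
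Let $E=S^\beta_\alpha(\oR^{2d})$ with $\beta<1/2$. Then $P\star E'=E'$ for every nonzero polynomial $P$. If $d=1$, then a finite system $\sum_kP_{jk}\star v_k=h_j$ with polynomial coefficients is solvable in $E'$ if and only if $\sum_jQ_j\star h_j=0$ for all polynomials $Q_j$ satisfying $\sum_jQ_j\star P_{jk}=0$ for all $k$.
\end{corollary}

\begin{proof}
Some derivative of $P$ is a nonzero constant. Hence $\sup_{|z-x|\le1}|P(z)|\ge c$ by Cauchy's inequality, and~\eqref{6.6} holds.

The second assertion follows once $E'$ is known to be an injective module over the Weyl algebra $A_1$ of polynomials. This algebra is a hereditary Noetherian domain~\cite{MR}, and over such a ring divisible modules are injective~\cite{L}. We recall the argument. A nonzero left ideal $I$ is projective. Hence there are finitely many $i_j\in I$ and elements $\sigma_j$ of the skew field of fractions such that $I\sigma_j\subset A_1$ and $\sum\sigma_ji_j=1$. Choose $P\ne0$ with $\sigma_jP\in A_1$ for all $j$. Given a homomorphism $\theta\colon I\to E'$, solve $P\star v_j=\theta(i_j)$. Then $\theta(i)=i\star\sum(\sigma_jP)\star v_j$ for all $i\in I$, and Baer's criterion applies.
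\end{proof}

Theorem~\ref{T6.1} also applies outside the class of spaces of type $S$. For a compactly supported distribution $\mu$ on $\oR^{2d}$ and $\phi\in C^\infty(\oR^{2d})$, put
\[
(\mu\ast_\hbar\phi)(\zeta)=\bigl\langle\mu(\eta),e^{i\hbar\zeta\cdot J\eta/2}\phi(\zeta-\eta)\bigr\rangle,\qquad \hat\mu(z)=\langle\mu(\eta),e^{-iz\cdot\eta}\rangle .
\]

\begin{corollary}\label{C6.5}
The operator $\phi\mapsto\mu\ast_\hbar\phi$ is surjective on $C^\infty(\oR^{2d})$ if and only if there is $A>0$ such that
\[
\sup\bigl\{|\hat\mu(z)|:|z-x|\le A\log(2+|x|)\bigr\}\ge(A+|x|)^{-A},\qquad x\in\oR^{2d}.
\]
\end{corollary}

\begin{proof}
The functions $\psi_j=j\log(1+|z|)+j|y|$ form a scale, and $\hat\mu$ is its multiplier. By the Paley-Wiener-Schwartz theorem, the map $\nu\mapsto g(z)=\langle\nu(\zeta),e^{iz\cdot\zeta}\rangle$ identifies the dual of $C^\infty$ with $\cH$. Bounded sets correspond to sets bounded in some norm $|\cdot|_j$. The transpose of our operator becomes $g\mapsto g\star\hat\mu$. By Theorem~\ref{T6.1} and the surjectivity criterion, surjectivity is equivalent to that for $\hbar=0$. In that case the assertion is Ehrenpreis' theorem~\cite{E}, see also~\cite[Sections~16.3 and~16.5]{H}.
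\end{proof}

\begin{remark}
When $\mu$ is supported at the origin, the operator is a twisted differential operator. To our knowledge, solvability of such operators goes back to work of Dadok and Taylor, and we claim no novelty in that case.
\end{remark}

\begin{theorem}\label{T6.7}
For a nontrivial algebra $E=S^\beta_\alpha(\oR^{2d})$, $\beta\le\alpha$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\beta<1/2$;
\item[(ii)] every nonzero polynomial $P$ has an inverse $v\in E'$, $P\star v=1$;
\item[(iii)] $(E,\star)$ has no zero divisors;
\item[(iv)] every invertible element of $\mM$ is the exponential of an affine function;
\item[(v)] every automorphism of $(E,\star)$ commuting with complex conjugation is a real affine symplectic substitution.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (i) and (iii) are equivalent by Theorem~\ref{T5.2}. Condition (i) implies (ii) by Corollary~\ref{C6.4}, (iv) by Proposition~\ref{P4.2} and Theorem~\ref{T5.1}, and (v) by Theorem~\ref{T5.3}.

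Let $\beta\ge1/2$. We use~\eqref{5.2}. For every $v\in E'$ we have $\langle\bar\ell\star v,\Pi\rangle=0\ne\int\Pi$, so (ii) fails. The real multiplier $U=1-2\Pi$ satisfies $U\star U=1$, so (iv) fails. Finally, $f\mapsto U\star f\star U$ is an automorphism commuting with conjugation. If it were the substitution by $\lambda$, we would have $U\star\ell\star U=\ell\circ\lambda$. But $U\star\ell\star U=\ell-4\ell\Pi$ is not affine, so (v) fails.
\end{proof}

\section{Concluding remarks}\label{S7}

The matrix $\Lambda$ in Theorems~\ref{T3.2}, \ref{T5.1} and~\ref{T6.1} is arbitrary. These theorems therefore cover the standard and Wick orderings, as well as the degenerate noncommutativity matrices used in field theory.

Estimate~\eqref{5.3} has a quantitative consequence in the spirit of Hardy's uncertainty principle. If the Fourier transforms of nonzero functions $f$ and $g$ are $O(e^{-M\hbar|\zeta|^2})$ with $M>20$, then $f\star g\ne0$. The pair $\ell\Pi,\Pi$ shows that this is false for $M<1/4$. We do not know the best constant.

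Two further questions remain open. We do not know whether the concavity assumption in Theorem~\ref{T6.2} can be dropped. We have also proved the solvability of overdetermined systems only for $d=1$. Its extension to all $d$ would be the analog of the Ehrenpreis-Malgrange-Palamodov solvability theorem for the Weyl algebra, and the identity~\eqref{3.2} does not seem to yield it directly.

\end{document}
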